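\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\lift}[1]{\widetilde{#1}}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Mod}{Mod}

\title[An Instance-Optimal Delaunay Flip Algorithm]{An Instance-Optimal Delaunay Flip Algorithm\\ on Hyperbolic and Flat Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Delaunay flips on closed hyperbolic surfaces and on flat surfaces with conical singularities. We prove that a greedy order, which in the flat case flips the non-Delaunay edge facing the largest angle, is optimal on every input, up to a factor that is polynomial in the number of edges and independent of the metric. The comparison is with all flip sequences, including those that pass through non-geometric triangulations. We also prove that the flip graph of geometric triangulations is bi-Lipschitz embedded in the topological flip graph, with a constant of the same form.
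\end{abstract}

\section{Introduction}

This paper is about the number of edge flips that separate a triangulation of a closed surface from the Delaunay triangulation. The metric is either hyperbolic or flat with conical singularities, and a triangulation is \emph{geometric} when its edges are geodesic segments. The flip algorithm starts from a geometric triangulation and flips edges that violate the empty circle condition until none is left. On hyperbolic surfaces, it is a basic step in computing Dirichlet domains~\cite{DKPT} and $\varepsilon$-nets~\cite{DDLPT}.

For $n$ points in the plane, the worst case is quadratic~\cite{HNU}. On a surface, one vertex set can support infinitely many geometric triangulations, so the cost is not bounded in terms of $n$ and the genus $g$. Termination is known on flat surfaces~\cite{ILTC,BS}. Despr\'e, Schlenker and Teillaud~\cite{DST} proved it on hyperbolic surfaces, with the bound $C_h\,\Delta^{6g-4}\,n^2$, where $C_h$ depends on the metric and $\Delta$ is the smallest diameter of a fundamental domain made of input triangles. Experiments in genus two indicate that this is far too large~\cite{DDKT}. On a fixed flat torus, Dubois~\cite{Dub1} obtained the bound $O(n^2\Lambda)$, where $\Lambda$ is the length of the longest input edge, and showed that it is tight in the worst case. Faster algorithms for flat surfaces use other operations than flips~\cite{Dub2}.

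These bounds measure the input by lengths, but lengths do not determine its difficulty. A triangulation with edges of length $\Lambda$ may be about $\Lambda$ flips away from the Delaunay triangulation, or only about $\log\Lambda$. We compare the algorithm with the best flip sequence for the same input.

\begin{definition}
Let $V$ be a finite subset of a surface $(M,h)$. The \emph{topological flip graph} has as vertices all triangulations of $M$ with vertex set $V$, up to isotopy fixing $V$, and its edges are the flips. Its distance is denoted by $\dist$. The \emph{geometric flip graph} $\cF_{M,h,V}$ is the subgraph induced by the geometric triangulations.
\end{definition}

For a triangle $ABC$, call $\angle B-\angle A-\angle C$ the \emph{excess} of the side $AC$. The \emph{greedy flip algorithm} always flips a non-Delaunay edge of largest excess. In the following statements, $k$ is the number of edges of $T$ that are not in $D$, so that $k\le 6g-6+3n$ and $k\le\dist(T,D)$. We prove two results.
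\begin{itemize}
\item If $T$ is geometric and $D$ is Delaunay, the greedy flip algorithm started at $T$ performs $O(k^6\dist(T,D))$ flips (Theorem~\ref{th:greedy}).
\item Any two geometric triangulations $T$ and $D$ are joined in $\cF_{M,h,V}$ by a path of length $O(k^6\dist(T,D))$ (Theorem~\ref{th:graph}).
\end{itemize}
The implied constants are absolute. Thus, for fixed $g$ and $n$, the greedy algorithm is within a constant factor of optimal for every metric and every input. Its cost is comparable to a word length in the mapping class group (Corollary~\ref{cor:mod}). The second result turns the known connectivity of $\cF_{M,h,V}$~\cite{DST,Tah} into a description of its metric. To our knowledge, neither statement was known, even with an unspecified constant depending on the surface. The first result is about the greedy order; we do not prove it for arbitrary orders.

The proof has a geometric half and a topological half. We first show that the greedy algorithm, although it does not know $D$, only flips edges that are the first to be crossed by some edge of $D$. Such \emph{combing} flips were used by Mosher~\cite{Mos} and Hatcher~\cite{Hat}. We then show that combing sequences are short. Mosher's normal forms, which comb one edge after another, are known to be quasi-geodesics~\cite{Mos}, and so are train track splitting sequences~\cite{Ham,MMS}. Here the edges are combed in an arbitrary interleaved order, and we obtain polynomial constants by a direct argument. It adapts the halving arguments of Agol, Hass and Thurston~\cite{AHT} and of Erickson and Nayyeri~\cite{EN}, and an elementary form of the annular projections of Masur and Minsky~\cite{MM}. Bell~\cite{Bel} uses a related alternative between halving and twisting to simplify topological triangulations.

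\section{Background and notation}

\subsection{Surfaces}
Let $M$ be a closed connected oriented surface of genus $g$, and let $V\subset M$ be a set of $n\ge1$ points, with $m=6g-6+3n>0$. The metric $h$ is either hyperbolic, or flat with conical singularities that all belong to $V$. Flat tori are included. The \emph{model plane} is $\mathbb H^2$ or $\mathbb R^2$ accordingly.

An \emph{arc} is an essential simple path with endpoints in $V$ and interior in $M\setminus V$, up to isotopy. A triangulation is a maximal set of pairwise non-crossing arcs. It has $m$ edges, and loops and multiple edges are allowed. Any edge can be flipped, unless it appears twice on the boundary of one triangle. The topological flip graph is connected~\cite{Hat}.

\subsection{Chords}
For topological arguments, we give $M\setminus V$ an auxiliary complete hyperbolic metric of finite area, unrelated to $h$. Its universal cover is a disk, and the points of $V$ lift to points of the boundary circle. An arc lifts to geodesics joining such points, which we call \emph{chords}. Two chords \emph{cross} if their four endpoints are distinct and alternate on the circle. A triangulation $T$ lifts to a tiling $\lift T$ by ideal triangles, and each chord crosses finitely many chords of $\lift T$.

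The deck group $G$ is free, and it acts freely on chords. A non-trivial element is either parabolic, with one fixed point, which is a lifted vertex, or hyperbolic, with two fixed points, which are not lifted vertices. Two non-trivial elements that commute lie in the same maximal cyclic subgroup.

The completion of the same cover for the metric $h$ is CAT(0). Hence an arc has at most one representative that is an $h$-geodesic segment avoiding $V$ in its interior. The lifts of such segments cross exactly when their chords do, and they leave a vertex in the same order as their chords.

\subsection{Delaunay flips}
The \emph{circumdisk} of a triangle in the model plane is the convex region bounded by the circle through its vertices. In $\mathbb H^2$ this circle may be a horocycle or a hypercycle. A geodesic line that crosses the circle twice cuts the disk into two \emph{caps}. The \emph{base} of a cap is its geodesic side, and its \emph{angle} is the angle at its two corners. A cap of angle less than $\pi/2$ is compact.

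For a triangle $t=ABC$ and its side $e=AC$, let $\theta(t,e)$ be the angle of the cap of the circumdisk that has base $e$ and contains $t$. In both geometries,
\[
\theta(t,e)=\tfrac12\,(\pi+\angle A+\angle C-\angle B).
\]
An edge $e$ between triangles $t$ and $t'$ is \emph{Delaunay flippable} if, when they are laid out side by side, the vertex of $t'$ opposite to $e$ is interior to the circumdisk of $t$. This means that $\theta(t,e)+\theta(t',e)<\pi$ (see also~\cite{Lei}).

\begin{lemma}\label{lem:caps}
\textup{(a)} If $K_1\subset K_2$ are compact caps of the same disk, then the angle of $K_1$ is at most that of $K_2$.

\textup{(b)} Let $K_1,K_2$ be caps on the same side of one line. If the base of $K_1$ is contained in that of $K_2$, and the angle of $K_1$ is at most that of $K_2$, then $K_1\subset K_2$.
\end{lemma}

\begin{proof}
For (a), slide $K_1$ by isometries preserving the disk until it shares a corner with $K_2$. It is still contained in $K_2$, so we can compare the angles at that corner. For (b), use a conformal model in which the line is straight. A cap of angle $\theta$ is then the set of points on the given side that see its base under an angle at least $\pi-\theta$.
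\end{proof}

An \emph{empty disk} is a closed disk of the model plane with a continuous map to $M$ that immerses its interior isometrically in $M\setminus V$. We use three standard facts; see~\cite{BS} for flat surfaces and~\cite{DST} for hyperbolic ones.
\begin{itemize}
\item[(D1)] The two triangles at a Delaunay flippable edge form a strictly convex quadrilateral, so the flip gives a geometric triangulation.
\item[(D2)] A geometric triangulation is Delaunay if and only if it has no Delaunay flippable edge. If the boundary of an empty disk carries at least two vertices, the segment between two consecutive ones is an edge of every Delaunay triangulation.
\item[(D3)] In a sequence of Delaunay flips, a removed edge is never created again.
\end{itemize}
We recall the reason for (D3). Define a height function on each triangle. In the flat case it is minus the power with respect to the circumcircle. In the hyperbolic case it is the factor that scales a point of the hyperboloid onto the affine plane through the three vertices. On an edge, the height depends only on that edge, and a Delaunay flip strictly lowers it inside the quadrilateral.

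\section{Combing geometric triangulations}\label{sec:comb}

Fix a triangulation $D$, which serves as the target. An \emph{arrow} is an edge of $D$ together with an orientation. Let $d$ be an arrow that is not an edge of a triangulation $T$, and let $\lift d$ be a lift, with origin $B$. The first chord $e=AC$ of $\lift T$ crossed by $\lift d$ forms a triangle $ABC$ of $\lift T$.

\begin{definition}
The edge of $T$ that lifts to $e$ is \emph{exposed}, and flipping it is the \emph{combing flip along $d$}. A \emph{combing sequence} is a finite sequence of combing flips, along arbitrary arrows, in which no removed edge is created again.
\end{definition}

\begin{lemma}\label{lem:basic}
Every chord of $\lift D$ that crosses $AB$ or $BC$ also crosses $AC$, and none crosses both $AB$ and $BC$. In particular, an exposed edge can be flipped.
\end{lemma}

\begin{proof}
A chord that enters the triangle through $AB$, and either leaves through $BC$ or ends at $C$, crosses $\lift d$. It is therefore not in $\lift D$. The case of $BC$ is symmetric. Since $\lift d$ crosses only $AC$, this side crosses strictly more chords of $\lift D$ than each of the other two, so it is not a translate of either.
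\end{proof}

We keep the following notation for a combing flip. The second triangle at $e$ is $ACB'$, and the new chord is $f=BB'$. If $f\ne\lift d$, then $\lift d$ crosses one of $AB'$ and $CB'$, which we call $e'$. It is the first chord crossed by $\lift d$ after the flip. Lemma~\ref{lem:basic}, applied to the new triangulation, gives:
\begin{equation}\label{eq:cover}
\text{every chord of $\lift D$ that crosses $f$ also crosses $e'$.}
\end{equation}

The next rule is a variant of flipping an edge with the most crossings, which is used in~\cite{HOS,DP}. We restrict it to exposed edges.

\begin{proposition}\label{prop:max}
Start from any triangulation $T$. As long as the current triangulation is not $D$, flip an exposed edge that has the largest number of crossings with $D$ among exposed edges. These flips form a combing sequence. If $T$ and $D$ are geometric, so are all the intermediate triangulations.
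\end{proposition}

\begin{proof}
Consider one flip, with the notation above. We claim that no chord of $\lift D$ leaves $C$ strictly inside the corner $BCB'$ of the quadrilateral. Such a chord cannot cross $AB$, by Lemma~\ref{lem:basic}, and it is not $CA$, which crosses $\lift d$. If it crossed $AB'$, then $AB'$ would be exposed, and by Lemma~\ref{lem:basic} it would have more crossings than $AC$. This proves the claim, and the same holds at $A$.

Suppose that $D$ and the current triangulation are geometric. By the claim, the corners of the quadrilateral at $A$ and $C$ are contained in corners of triangles of $D$. They are thus less than $\pi$, the quadrilateral is strictly convex, and the flip gives a geometric triangulation.

It remains to show that $e$ is not created again. Say that a chord \emph{covers} $e$ if it crosses all the chords of $\lift D$ that cross $e$. Suppose that a current chord $x\ne e$ covers $e$. One side of the quadrilateral is equal to $x$ or separates $x$ from $e$, so this side covers $e$ too. It is neither $AB$ nor $BC$, because these do not cross $\lift d$. By symmetry, assume that it is $AB'$.

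Let $\delta$ be the chord of $\lift D$ that crosses $e$ closest to $C$. It forms a triangle of $\lift D$ with $C$. Since $\delta$ crosses $AB'$, one of its endpoints $Y$ is separated from $C$ by $AB'$. The chord $CY$ of $\lift D$ then contradicts the claim.

So no current chord other than $e$ covers $e$. By~\eqref{eq:cover}, no chord covers $e$ after the flip, nor after any later combing flip. In particular $e$ does not come back.
\end{proof}

\section{The flip algorithm}

\subsection{The greedy order}
The algorithm starts from a geometric triangulation. At each step it considers the pairs $(t,e)$ in which $t$ is a triangle and $e$ is a Delaunay flippable side of $t$. It picks a pair that minimizes $\theta(t,e)$, or equivalently maximizes the excess, and it flips $e$. Ties are broken arbitrarily. On a flat surface, this flips the Delaunay flippable edge that faces the largest angle. A flip changes a bounded number of pairs, so with a priority queue each step takes $O(\log m)$ time on a real RAM.

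\subsection{Correctness of the algorithm}
By (D1) all the triangulations are geometric, and by (D2) the algorithm can only stop at a Delaunay triangulation. The following property is the only place where the greedy choice is used.

\begin{proposition}\label{prop:greedy}
Let $D$ be any Delaunay triangulation. The flips of the greedy algorithm form a combing sequence for the target $D$.
\end{proposition}

\begin{proof}
By (D3), it suffices to show that the chosen edge is exposed. Let $(t,e)$ be the chosen pair, and lay out the two triangles $t=ABC$ and $t'=ACB'$ at $e=AC$. Let $K$ be the circumdisk of $t$, let $K_0$ be its cap with base $e$ containing $t$, and put $\theta_0=\theta(t,e)$. The pair $(t',e)$ was also a candidate, so $\theta_0<\pi/2$ and $K_0$ is compact.

Consider the nested disks contained in $K$ and tangent to its boundary at $B$. The small ones define empty disks, whose maps to $M$ agree with the placement of $t$. Enlarge the disk until its boundary meets a second vertex. This happens at a disk $K'\ne K$, because $B'$ is interior to $K$ and the segment $BB'$ runs inside $t\cup t'$. Let $X$ be the vertex that follows $B$ on the boundary of $K'$. It is interior to $K$, and $BX$ is an edge of $D$ by (D2). If $X\notin K_0$, then $BX$ crosses $AC$ and we are done.

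Suppose that $X\in K_0$. Choose a point $y$ interior to both $t$ and $K'$. The segment $yX$ lies in $K'\cap K_0$, so it maps to a geodesic that meets $V$ only at its end. Lay out the successive triangles $t_0=t,t_1,\dots,t_r$ that it traverses; $X$ is a vertex of $t_r$. Put $e_0=e$. For $i\ge1$, let $e_i$ be the common side of $t_{i-1}$ and $t_i$, and let $K_i$ be the part of $K$ beyond the line supporting $e_i$. We prove by induction on $i$ that
\begin{itemize}
\item $K_i$ is a cap with base in $e_i$, contained in $K_0$ and in the circumdisk of $t_i$;
\item no vertex of $t_i$ is interior to $K$.
\end{itemize}
For $i=r$, this will contradict the fact that $X$ is interior to $K$.

Both statements hold for $i=0$. Assume them for $i-1$. The side $e_i$ meets the interior of $K$ and its endpoints do not, so $K_i$ is a cap with base in $e_i$. The bases of $K_{i-1}$ and $K_i$ lie in two different sides of $t_{i-1}$, and hence $K_i\subset K_{i-1}$. Thus $K_i$ lies in the circumdisk of $t_{i-1}$, and its angle is at most $\theta_0$ by Lemma~\ref{lem:caps}(a).

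If $e_i$ is not Delaunay flippable, the circumdisk of $t_i$ contains the part of the circumdisk of $t_{i-1}$ beyond $e_i$, so it contains $K_i$. If $e_i$ is Delaunay flippable, the greedy choice gives $\theta(t_i,e_i)\ge\theta_0$, and Lemma~\ref{lem:caps}(b) gives the same inclusion. Finally, the new vertex of $t_i$ lies beyond $e_i$ and on the boundary of the circumdisk of $t_i$. It is therefore not interior to $K$.
\end{proof}

\section{Algorithm analysis}

We now bound the length of all combing sequences; the metric $h$ plays no role in this. Let $T\ne D$ be a triangulation, put $F=\dist(T,D)$, and let $k$ be the number of edges of $T$ that are not in $D$. The $m-k$ \emph{common} edges of $T$ and $D$ are never exposed, so they belong to all the triangulations obtained by combing. Only the $2k$ arrows that are not edges of $T$ are relevant.

We first reduce the problem to combing along a single arrow (Sections~\ref{sec:count} and~\ref{sec:windows}). We then compare that process with $F$ (Sections~\ref{sec:twist} and~\ref{sec:single}).

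\subsection{Counting the created edges}\label{sec:count}
Let $\delta$ be a lift of an arrow $d$. Number the chords of $\lift T$ that cross $\delta$ by $1,2,\dots$, starting from its origin, and call the number $\pos(x,\delta)$ of a chord $x$ its \emph{position}. Since $G$ acts freely on chords, distinct lifts of $d$ cross a given chord at distinct positions.

\begin{definition}\label{def:window}
A \emph{window partition} for $(T,d)$ is a partition of the positions along $d$ into intervals, called \emph{windows}, with the following property. If a chord $x$ of $\lift T$ crosses two distinct lifts of $d$ at positions in the same window, then, between these two lifts, $x$ crosses a lift of $d$ at a position in an earlier window. The least possible number of windows is $W(T,d)$; it is $0$ if $d$ is an edge of $T$.
\end{definition}

Let $T=T_0,\dots,T_N$ be the triangulations of a combing sequence. We describe each of their edges as a piece of an edge of $T$. To every chord $f$ of some $\lift{T_j}$ that is not in $\lift D$, we attach equivariantly a \emph{carrier} $\widehat f$ in $\lift T$, a segment $I(f)\subset\widehat f$, and at most two \emph{markers}.

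If $f$ is in $\lift T$, then $\widehat f=I(f)=f$ and there is no marker. Now let $f=BB'$ be created by a flip, with $e'$ as in Section~\ref{sec:comb}. Among the chords of $\lift D$ that start at $B$ and cross $e'$, let $\delta$ be the one that crosses it closest to $B'$. We set $\widehat f=\widehat{e'}$. The marker of $f$ at $B$ is $\delta$, oriented away from $B$. At $B'$, the chord $f$ inherits the marker of $e'$, if there is one. The segment $I(f)$ is the part of $I(e')$ between $\delta$ and the end that corresponds to $B'$.

Thus each end of $I(f)$ is either an endpoint of $f$, or the point where $\widehat f$ meets the marker starting at that endpoint. Part (a) below shows inductively that the construction makes sense.

\begin{lemma}\label{lem:carrier}
\textup{(a)} The chords of $\lift D$ that cross $f$ are exactly those that cross the interior of $I(f)$, in the same order.

\textup{(b)} Along a lift of an arrow $d$, the carriers of the successive chords of $\lift{T_j}$ have non-decreasing positions. Let $s_j(d)$ be the first of these positions, or $\infty$ if there is none. Then $s_j(d)$ is non-decreasing in $j$.

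\textup{(c)} If a marker $\delta$ of $f$ is a lift of $d$, and it was first introduced by the flip producing $T_l$, then $\pos(\widehat f,\delta)=s_l(d)$.
\end{lemma}

\begin{proof}
We argue by induction on the flips. A chord of $\lift D$ that crosses a new chord $f$ crosses $e'$, by~\eqref{eq:cover}, and it does so between $\delta$ and $B'$. Conversely, a chord of $\lift D$ that crosses $e'$ between $\delta$ and $B'$ cannot cross $\delta$, and it does not end at $B$, so it crosses $f$. This gives (a).

An arrow that crosses $f$ crosses $e'$ immediately before or after it, since these are two sides of one triangle, and they have the same carrier. A flip therefore changes the sequence in (b) only by deleting terms and by repeating terms in place. This gives (b). For (c), when $\delta$ is introduced, $e'$ is the first chord that it crosses, and carriers are inherited together with markers.
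\end{proof}

\begin{lemma}\label{lem:cross}
Suppose that two chords with carriers cross. Then they can be named $f_1$ and $f_2$ so that a marker $\delta$ of $f_1$ crosses $f_2$ and $\pos(\widehat{f_2},\delta)\le\pos(\widehat{f_1},\delta)$.
\end{lemma}

\begin{proof}
Join the endpoints of $f_i$ by the path made of $I(f_i)$ and the initial segments of its markers, up to $I(f_i)$. The two paths meet in the open disk, since their endpoints alternate.

We first show that the marker segments of the two paths are disjoint. Otherwise two of them lie on the same chord of $\lift D$. Their origins differ, so they are a marker $\delta$ of $f_1$ and its reverse, which is a marker of $f_2$. Let $d$ be the arrow of $\delta$, and suppose by symmetry that the two markers were introduced at times $l_1\le l_2$. At time $l_2$, the chord $\widehat{f_2}$ is the carrier of a chord crossing $\delta$. By Lemma~\ref{lem:carrier},
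\[
\pos(\widehat{f_2},\delta)\ge s_{l_2}(d)\ge s_{l_1}(d)=\pos(\widehat{f_1},\delta).
\]
As the two segments meet, equality holds, and $\widehat{f_1}=\widehat{f_2}$.

If $I(f_1)$ and $I(f_2)$ lie on opposite sides of $\delta$, so do $f_1$ and $f_2$, and they do not cross. If they lie on the same side, let $\delta'$ be the next chord of $\lift D$ crossed by the carrier on that side. By Lemma~\ref{lem:carrier}(a), $\delta'$ crosses both $f_1$ and $f_2$. But $\delta'$ shares an endpoint with $\delta$, and hence with $f_1$ or $f_2$. Both cases are impossible.

If $I(f_1)$ and $I(f_2)$ meet, they lie on the same carrier, and one of them has an end on a marker and inside the other. So in every case a marker segment of one path, say of a marker $\delta$ of $f_1$, meets $I(f_2)$. By the above, it does so at an interior point of $I(f_2)$. This gives the inequality, and $\delta$ crosses $f_2$ by Lemma~\ref{lem:carrier}(a).
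\end{proof}

\begin{proposition}\label{prop:count}
If $W(T,d)\le W$ for all arrows $d$, then $N\le k+4k(2k+1)^2(2W+1)$.
\end{proposition}

\begin{proof}
Fix a window partition with at most $W$ windows for each arrow, and add a last window $\{\infty\}$. The $N$ created edges are distinct, and at most $k$ of them are in $D$. Orient each of the others. If it was created at time $j$, its \emph{signature} records the following for each of its two ends: either that there is no marker, or
\begin{itemize}
\item the arrow $d$ of the marker,
\item the window $w$ that contains $s_j(d)$,
\item whether the marker is \emph{fresh}, meaning that it crosses the carrier at a position in $w$.
\end{itemize}
For a fixed pair of arrows, the pair of windows is monotone in $j$, so it takes at most $2W+1$ values. There are thus at most $4(2k+1)^2(2W+1)$ signatures.

We claim that two edges with the same signature do not cross. Otherwise, take crossing lifts $f_1,f_2$, created at times $j_1,j_2$, and a marker $\delta$ of $f_1$ as in Lemma~\ref{lem:cross}. Let $d$ be its arrow and $w$ the recorded window. By Lemma~\ref{lem:carrier},
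\[
s_{j_2}(d)\le\pos(\widehat{f_2},\delta)\le\pos(\widehat{f_1},\delta)\le s_{j_1}(d).
\]
The outer terms are in $w$, so all four are, and $\delta$ is fresh. Hence $f_2$ also has a fresh marker $\delta'$ that is a lift of $d$. The carrier $\widehat{f_2}$ crosses the distinct lifts $\delta$ and $\delta'$ at positions in $w$. Any lift of $d$ that it crosses between them crosses $f_2$, so its position is at least $s_{j_2}(d)$, and is not in an earlier window. This contradicts Definition~\ref{def:window}.

The edges with a given signature therefore cross neither each other nor the $m-k$ common edges. There are at most $k$ of them.
\end{proof}

\subsection{Windows from a single arrow}\label{sec:windows}
From now on, we fix an arrow $d$ that is not an edge of $T$, and a lift $\lift d$ with origin $B$.

\begin{lemma}\label{lem:window}
If $U'$ is obtained from a triangulation $U$ by the combing flip along $d$, then $W(U,d)\le W(U',d)+2$.
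\end{lemma}

\begin{proof}
Let $e=AC$ be the flipped chord. To a crossing between a chord $x$ of $\lift U$ and a lift $\delta$ of $d$, we assign a position for $U'$, or $\pm\infty$, equivariantly.

If $x$ is not a translate of $e$, it is a chord of $\lift{U'}$, and we take its position there. Let $x=e$. If $\delta$ starts at $B$, then the crossing is the first one on $\delta$, we have $\delta=\lift d$, and we assign $-\infty$. If $\delta$ ends at $B$, the crossing is the last one, and we assign $+\infty$. Otherwise $\delta$ crosses exactly one of $AB$ and $BC$, immediately before or after $e$, and we take the position of that side in $U'$.

This map is non-decreasing along $d$. We take as windows for $U$ the preimages of the windows of $U'$, and the preimages of $-\infty$ and $+\infty$, which have at most one element each.

The required property is inherited by chords that are not translates of $e$. Suppose that $e$ crosses distinct lifts $\delta,\delta'$ in the same window. If $\lift d$ lies between them, it is the lift that we need. Otherwise they both cross the same side, say $AB$, in the same window of $U'$. Some lift of $d$ then crosses $AB$ between them in an earlier window. By Lemma~\ref{lem:basic} it also crosses $e$ between them, and it does so in the corresponding earlier window.
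\end{proof}

\subsection{Twisting}\label{sec:twist}
Let $Z=\langle z\rangle$ be a maximal cyclic subgroup of $G$. For a chord $x$ and a lift $\delta$ of $d$, let $c_Z(x,\delta)$ be the number of chords in the orbit $Z\delta$ that cross $x$. For a triangulation $U$, put
\[
\tau_Z(U)=\max_{x\in\lift U,\ \delta}c_Z(x,\delta),
\qquad
\Theta(U)=\sum_{Z}\max\bigl(0,\tau_Z(U)-4\bigr),
\]
where the sum is over conjugacy classes of maximal cyclic subgroups. We have $\Theta(D)=0$. By~\eqref{eq:cover}, a combing flip does not increase any $\tau_Z$.

\begin{lemma}\label{lem:annulus}
Let $x$ be a chord of $\lift U$ with $c_Z(x,\delta)\ge3$. Then the exponents $i$ for which $z^i\delta$ crosses $x$ are consecutive, the chords $zx$ and $z^{-1}x$ lie on opposite sides of $x$, and $\tau_Z(U)\le c_Z(x,\delta)+4$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ neither ends at a fixed point of $z$ nor separates two fixed points. The chords of $Z\delta$ do not cross each other, so they cut off disjoint open intervals of the circle, and $x$ crosses at most two of them. The same holds with $x$ and $\delta$ exchanged. They cannot both end at the fixed point of a parabolic $z$, since no translates would then cross. So $z$ is hyperbolic, and both $x$ and $\delta$ separate its fixed points.

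Identify each of the two intervals between the fixed points with $\mathbb R$, so that $z$ acts by adding~$1$. A chord that separates the fixed points is then a pair $(u,v)$; call $u-v$ its \emph{slope}. The chord $z^i\delta$ crosses $x$ exactly when $i$ lies strictly between $u_x-u_\delta$ and $v_x-v_\delta$. This gives the first two statements. It also shows that $c_Z(x,\delta)$ is within $1$ of the absolute difference of the slopes, and that the slopes of two non-crossing orbits differ by at most $1$. A pair $(x',\delta')$ realizing $\tau_Z(U)\ge3$ also separates the fixed points. Its slopes are within $1$ of those of $x$ and $\delta$ respectively, and the last statement follows.
\end{proof}

\begin{lemma}\label{lem:twist}
If $U$ and $U'$ differ by any flip, then $\Theta(U)\le\Theta(U')+1$. Hence $\Theta(T)\le F$.
\end{lemma}

\begin{proof}
Fix a lift $x=PQ$ of the removed edge, and let $Z$ be a subgroup whose term is larger for $U$ than for $U'$. Then $t=\tau_Z(U)$ satisfies $t\ge5$ and $t>\tau_Z(U')$. After conjugating $Z$, the maximum is attained on $x$. So $x$ crosses chords $\delta_i=z^i\delta$ for $1\le i\le t$. Replacing $z$ by its inverse if needed, they are in this order from $P$ to $Q$.

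The chord $zx$ crosses $\delta_2,\dots,\delta_t$. In the triangle at $x$ on the side of $zx$, one of the other two sides separates $x$ from $zx$, and thus crosses $\delta_2,\dots,\delta_t$. This side belongs to $\lift{U'}$. Therefore $\tau_Z(U')=t-1$, and the side does not cross $\delta_1$, which forces it to be the one incident to $Q$. Using $z^{-1}x$ in the same way, the side of the other triangle that is incident to $P$ crosses $\delta_1,\dots,\delta_{t-1}$ but not $\delta_t$. The term of $Z$ thus drops by exactly one. It remains to see that $x$ determines $Z$.

Let $\mathcal B$ be the ordered list of the lifts of $d$ that cross two opposite sides of the quadrilateral. They do not cross each other, so they all use the same two sides. The list $\mathcal B$ depends only on $x$ and $d$. It is an interval among the lifts crossing $x$, it contains $\delta_2,\dots,\delta_{t-1}$, and it lies strictly between $\delta_1$ and $\delta_t$. The element $z$ maps the lifts separating $\delta_i$ from $\delta_{i+1}$ to those separating $\delta_{i+1}$ from $\delta_{i+2}$, preserving their order. So it shifts $\mathcal B$ forward by some number $q\ge1$ of places, as long as the result stays in $\mathcal B$, and $|\mathcal B|\ge(t-3)q+1\ge2q+1$.

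Let $Z'=\langle z'\rangle$ be another subgroup with these properties, with shift $q'$. Then $|\mathcal B|\ge q+q'+1$, so $zz'$ and $z'z$ agree on the first element of $\mathcal B$. This is the periodicity argument of Fine and Wilf~\cite{FW}. As $G$ acts freely on chords, $z$ and $z'$ commute, and $Z=Z'$.
\end{proof}

\subsection{Combing along a single arrow}\label{sec:single}
Let $U_0=T$. As long as $d$ is not an edge of $U_j$, let $U_{j+1}$ be obtained from $U_j$ by the combing flip along $d$. Let $R$ be the number of flips.

\begin{proposition}\label{prop:single}
We have $R\le45k^3F$.
\end{proposition}

\begin{proof}
Let $\|x\|$ be one plus the number of lifts of $d$ that cross a chord $x$. In $D$, all edges have $\|x\|=1$. A lift of $d$ that crosses the new diagonal of a flip either crosses one of the two other sides of an adjacent triangle, or ends at the opposite vertex. At most two lifts do the latter. Indeed, among three of them two would differ by a parabolic element fixing that vertex, and the diagonal would cross its own translate. So a flip turns a bound $b$ on $\|\cdot\|$ into a bound $2b+1$, and $\|x\|\le2^{F+1}$ for all edges of $T$.

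\smallskip\noindent\emph{Steps and pivots.}
Let $e_j$ be the first chord of $\lift{U_j}$ crossed by $\lift d$, and let $f_j$ be the chord that replaces it. Call $j$ a \emph{step} if $f_j\ne\lift d$. The first triangle of $\lift{U_{j+1}}$ along $\lift d$ then has sides $e_{j+1}$, $f_j$, and a third side $p_j$ at $B$, the \emph{pivot}. If $j+1$ is also a step, then $p_{j+1}\in\{p_j,f_j\}$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:euclid}
\|e_{j+1}\|\ge\|f_j\|+\|p_j\|.
\end{equation}
Let $E_j$ be the set of the $k-1$ edges of $U_j$ other than $e_j$ and the common edges. Step $j$ turns $E_j$ into $E_{j+1}$ by replacing $e_{j+1}$ with the shorter edge $f_j$. In particular the process ends, and there are $R-1$ steps.

\smallskip\noindent\emph{The number of phases.}
A \emph{phase} is a maximal run of consecutive steps with the same pivot chord. Call step $j$ \emph{halving} if $\|f_j\|\le\|e_{j+1}\|/2$. The sum of $\log_2\|x\|$ over $E_j$ is non-negative and decreasing, and it starts at no more than $k(F+1)$. So the number $H$ of halving steps is at most $2kF$.

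Let $r_j\in\{0,\dots,k-1\}$ be the number of $x\in E_j$ with $\|x\|\le\|p_j\|$. If step $j$ is not halving, then $\|f_j\|>\|p_j\|$ by~\eqref{eq:euclid}. In that case $r_{j+1}=r_j$ if the pivot stays, and $r_{j+1}>r_j$ if it changes to $f_j$. A run of non-halving steps thus contains at most $k-1$ changes of pivot. The number of phases is at most $k(H+1)\le3k^2F$.

\smallskip\noindent\emph{The length of a phase.}
Consider a phase with $L$ steps and pivot $p=BC$. Each of its steps replaces a chord $e_{j+1}=CY$ by $f_j=BY$. We view this as moving one end of an edge from $C$ to $B$, while the other end stays. There are fewer than $2k$ ends, so one of them moves $t\ge L/2k$ times, at steps $j_1<\dots<j_t$. Suppose that $t\ge8$.

The translates of $p$ are present throughout the phase, and they cut the corners at $B$ and at $C$ into sectors. Let $\sigma_B$ and $\sigma_C$ be the sectors adjacent to $p$ on the side where $\lift d$ lies. A move takes the end from $\sigma_C$ to $\sigma_B$. The end does not change sector when the other end of its edge moves, because the old and new chords are then two sides of a triangle and neither is a translate of $p$. So, for the end to move again, some $\gamma\in G$ must map $\sigma_B$ to $\sigma_C$. Only the identity preserves a sector, so $\gamma$ is unique, and $\gamma\ne1$. Let $Z$ be the maximal cyclic subgroup that contains it.

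Put $c_i=c_Z(e_{j_i+1},\lift d)\ge1$. By~\eqref{eq:cover}, the move at step $j_i$ adds no crossing with $Z\lift d$, and it removes the crossing with $\lift d$. Moves of the other end add no crossing either. The chord obtained just before step $j_{i+1}$ is mapped by $\gamma\in Z$ to $e_{j_{i+1}+1}$. Hence $c_{i+1}\le c_i-1$. It follows that $c_{t-2}\ge3$, and Lemma~\ref{lem:annulus} gives
\[
\tau_Z(U_{j_1})\ge c_1\ge c_{t-2}+t-3,
\qquad
\tau_Z(U_{j_{t-2}})\le c_{t-2}+4.
\]
No term of $\Theta$ increases under combing, so $\Theta$ drops by at least $t-7$ during the phase. Whether or not $t\ge8$, we obtain $L\le2k(7+\eta)$, where $\eta\ge0$ is the drop of $\Theta$ during the phase.

By Lemma~\ref{lem:twist}, the drops add up to at most $F$. Summing over the phases,
\[
R\le1+2k\,(21k^2F+F)\le45k^3F.\qedhere
\]
\end{proof}

\subsection{The number of flips}

\begin{theorem}\label{th:comb}
Every combing sequence that starts at $T$, for the target $D$, has at most $7000\,k^6\dist(T,D)$ flips.
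\end{theorem}

\begin{proof}
There is nothing to prove if $T=D$. Otherwise, Lemma~\ref{lem:window} and Proposition~\ref{prop:single} give $W(T,d)\le90k^3F$ for every arrow $d$. By Proposition~\ref{prop:count}, the number of flips is at most $k+36k^3\cdot181k^3F\le7000\,k^6F$.
\end{proof}

\begin{theorem}\label{th:greedy}
Let $(M,h)$ be a closed hyperbolic surface, or a closed flat surface whose conical singularities lie in $V$. Let $T$ be a geometric triangulation and $D$ a Delaunay triangulation, both with vertex set $V$, and let $k$ be the number of edges of $T$ that are not in $D$. Started at $T$, the greedy flip algorithm reaches a Delaunay triangulation after at most
\[
7000\,k^6\,\dist(T,D)
\]
flips. In particular, no sequence of flips from $T$ to a Delaunay triangulation, geometric or not, is shorter by a factor of more than $7000\,(6g-6+3n)^6$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:greedy}, every finite initial part of the run is a combing sequence for $D$. Theorem~\ref{th:comb} bounds its length, so the algorithm stops within the stated bound. Its output is Delaunay by (D2).
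\end{proof}

\begin{theorem}\label{th:graph}
On the same surfaces, let $T$ and $D$ be any two geometric triangulations with vertex set $V$, and let $k$ be the number of edges of $T$ that are not in $D$. Their distance in the geometric flip graph satisfies
\[
\dist(T,D)\le\dist_{\cF_{M,h,V}}(T,D)\le7000\,k^6\,\dist(T,D).
\]
\end{theorem}

\begin{proof}
The first inequality holds for any subgraph. For the second, the rule of Proposition~\ref{prop:max} stays in $\cF_{M,h,V}$ and can only stop at $D$. By Theorem~\ref{th:comb}, it stops within the stated number of flips.
\end{proof}

The mapping class group $\Mod(M,V)$ acts on the topological flip graph, and its orbit maps are quasi-isometries~\cite{DP}. Write $|\varphi|$ for the word length in a finite generating set. The number of flips of the greedy algorithm is at least the distance to its output, and there are finitely many Delaunay triangulations, so Theorem~\ref{th:greedy} gives the following estimate.

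\begin{corollary}\label{cor:mod}
Fix $(M,h,V)$ and a triangulation $T$. There is a constant $c$ such that, for every $\varphi\in\Mod(M,V)$ for which $\varphi(T)$ is geometric, the greedy algorithm started at $\varphi(T)$ performs between $|\varphi|/c-c$ and $c\,|\varphi|+c$ flips.
\end{corollary}

For example, let $M$ be hyperbolic, and let $V$ be a single point on a simple closed geodesic. Every triangulation $T$ having this geodesic as an edge is geometric, because the surface cut along it has geodesic boundary. Let $\varphi$ fix the geodesic pointwise and be pseudo-Anosov on a component of its complement. The longest edge of $\varphi^r(T)$ grows exponentially with $r$. Any bound that is linear or polynomial in the edge lengths is then exponential in $r$, whereas the greedy algorithm performs $O(r)$ flips.

We have not tried to optimize the exponent of $k$. The factor cannot be made constant: the double chain of~\cite{HNU}, placed in a large flat torus, needs $\Omega(k^2)$ Delaunay flips, while its topological distance to the Delaunay triangulation is $O(k)$. The right exponent remains open, as does the question whether Theorem~\ref{th:greedy} has an analogue for every order of the Delaunay flips.

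\end{document}
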